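\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\x}{\times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rc}{\mathrm{R}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Killing spinor equation of special type]
{The Killing spinor equation of special type\\ without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C25, 81T30}
\keywords{Connections with torsion, Killing spinor equation, $4$-form flux}

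\begin{document}
\begin{abstract}
Consider an almost Hermitian $6$-manifold or a cocalibrated $\G_2$-manifold with
parallel characteristic torsion, and let the flux be a non-zero multiple of the
dual of the fundamental form. Two theorems of Puhle determine the solutions to
the Killing spinor equation of special type in this setting. We give a short
proof of both which needs neither a classification of the underlying structures
nor a matrix representation of the Clifford algebra. Its main step is common to
the two dimensions: because the differential of the squared length of a solution
is closed, the vector part of the solution is an eigenvector of the torsion. In
dimension $7$ the assumption on the holonomy turns out to be unnecessary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
Metric connections with skew-symmetric torsion and their parallel spinors appear
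in Strominger's model of string theory \cite{Str86}. Friedrich and Ivanov
\cite{FI02} solved its equations by means of the characteristic connection
$\nabla^c$ of a non-integrable geometry. In models with flux the spinor equation
contains a $4$-form $F$ besides a $3$-form $T$. Agricola and Friedrich
\cite{AF03} singled out the coupling for which $F$ drops out of the Dirac
operator,
\[
\nabla^0_X\Psi:=\nabla^g_X\Psi+\frac14\,(X\hk T)\cdot\Psi
+\frac{n-4}{4}\,(X\hk F)\cdot\Psi+(X\wedge F)\cdot\Psi=0 .
\]
This is the \emph{Killing spinor equation of special type}.

Puhle \cite{Puh08} studied it in dimensions $6$ and $7$ on structures with
parallel characteristic torsion $T^c$, taking $T$ proportional to $T^c$ and $F$
proportional to the dual of the fundamental form. His main results
\cite[Thms.~6.1 and 7.1]{Puh08} say that a solution is $\nabla^c$-parallel, lies
in the lowest eigenbundle of that dual form, and forces $T=T^c$. One ratio
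between $T$ and $T^c$ has to be excluded in dimension $7$. The proof starts from
the classifications of Schoemann \cite{Sch07} and Friedrich \cite{Fri07}. For
each class and each normal form of the torsion, contractions of the curvature of
$\nabla^0$ are written as $8\x8$ matrices and the resulting polynomial systems
are solved. The nearly K\"ahler case is carried out in \cite{Puh08}, and the
others are referred to the thesis \cite{Puh07}. We know of no other proof.

\medskip\noindent
The purpose of this paper is to prove both theorems directly.

\medskip\noindent
We write a spinor as a pair $(z,Y)$ of a scalar and a vector, over $\C$ in
dimension $6$ and over $\R$ in dimension $7$. The theorems amount to $Y=0$. The
connection $\nabla^0$ is not metric, and $zY$ is a multiple of the gradient of
$|\Psi|^2$. Evaluating $d(zY)=0$ on one pair of vectors shows that $Y$ is an
eigenvector of the torsion. One more differentiation determines the torsion on
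the orthogonal complement of $Y$. These two steps replace the classification,
and what is left of the curvature can then be computed in a few lines. The
remaining situation, a non-zero Lee form in dimension $6$, has a short argument
of its own.

The description of spinors by scalars and vectors is well known, see
\cite{FKMS97,ACFH15}. Differentiating spinor bilinears is a standard device in
supergravity, see \cite{GGP19}. The integrability condition \eqref{eq:Q} below
is also the starting point of \cite{Puh08}, but no result of that paper is used.

Section~\ref{sec:setup} collects general facts on parallel torsion, and
Section~\ref{sec:geo} describes the two geometries in a common notation.
Section~\ref{sec:tech} contains the lemmas valid in both dimensions. The
theorems are stated and proved in Sections~\ref{sec:six} and~\ref{sec:seven}.

\section{Setup}\label{sec:setup}\noindent
Let $(M^n,g)$ be a connected Riemannian spin manifold, $n\in\{6,7\}$, with a
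metric connection $\nabla^c=\nabla^g+\frac12T^c$ whose torsion is a
$\nabla^c$-parallel $3$-form. We identify vectors with $1$-forms, and
\emph{parallel} will always refer to $\nabla^c$. Let $F$ be a parallel $4$-form
and put
\[
T=B\cdot T^c,\qquad r:=\frac{1-B}{8},\qquad B\in\R .
\]
Thus $T=T^c$ means $r\,T^c=0$, and $B=-7$ means $r=1$. In the Clifford algebra,
where $X\cdot X=-|X|^2$, we have
\[
X\hk T^c=-\tfrac12(XT^c+T^cX),\quad X\hk F=\tfrac12(FX-XF),\quad
X\wedge F=\tfrac12(FX+XF).
\]
Hence $\nabla^0=\nabla^c+S$ with the parallel tensor
\begin{equation}\label{eq:S0}
S_X=r\,(XT^c+T^cX)+\tfrac n8\,FX+\tfrac{8-n}{8}\,XF .
\end{equation}
Differentiating $\nabla^c_X\Psi=-S_X\Psi$ shows that every solution satisfies
\begin{equation}\label{eq:Q}
-\Rc(X,X')\Psi=[S_X,S_{X'}]\Psi+S_{T^c(X,X')}\Psi .
\end{equation}
For a $1$-form $Z$ we shall use
\begin{equation}\label{eq:d}
dZ(X,X')=g(\nabla^c_XZ,X')-g(\nabla^c_{X'}Z,X)+T^c(X,X',Z).
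\end{equation}

Two facts about the curvature of a connection with parallel skew-symmetric
torsion are needed. Firstly, it is pair symmetric \cite[Lemma~2.2]{CMS21},
\begin{equation}\label{eq:pair}
\Rc(X,X',Z,Z')=\Rc(Z,Z',X,X').
\end{equation}
Secondly, a parallel spinor $\psi$ satisfies
$\Ric^c(X)\cdot\psi=\frac12(X\hk dT^c)\cdot\psi$ \cite[Cor.~3.2]{FI02}. Here
$dT^c=2\sigma$ for $\sigma=\frac12\sum_i(e_i\hk T^c)\wedge(e_i\hk T^c)$
\cite[\S2]{FI02}, while $(T^c)^2=\|T^c\|^2-2\sigma$ in the Clifford algebra.
Therefore
\begin{equation}\label{eq:ric0}
\Ric^c(X)\cdot\psi=\tfrac14\big(X\,(T^c)^2-(T^c)^2X\big)\cdot\psi .
\end{equation}

In both dimensions the complex spinor bundle is the complexification of a real
bundle $\Sigma$ of rank $8$, and $\nabla^0$ is real. So it suffices to consider
sections of $\Sigma$. Vectors and $2$-forms act on $\Sigma$ skew-symmetrically.
The action of $3$-forms is symmetric, traceless and faithful.

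\section{Special geometries}\label{sec:geo}

\subsection{Almost Hermitian structures}
Let $(M^6,g,J)$ have a characteristic connection, that is $\nabla^cJ=0$, and let
$F=A\cdot\ast\Omega$ with a constant $A\neq0$. In an adapted frame
$\Omega=e_{12}+e_{34}+e_{56}$. The complex structures $e_{12},e_{34},e_{56}$ on
$\Sigma$ commute. They coincide on a subbundle $\Sigma_0$ of rank $2$, where
$\ast\Omega$ acts by $-3$. On the complement $\Sigma_1$ it acts by $1$.

We make $TM$ complex by means of $J$, and $\Sigma$ by means of
$i:=-e_1\cdots e_6$, which anticommutes with vectors. For a local unit section
$\psi$ of $\Sigma_0$, the map $Y\mapsto Y\cdot\psi$ is a complex linear isometry
of $TM$ onto $\Sigma_1$. We put $\K:=\C$, $k:=3$ and
$\ip XY:=g(X,Y)+i\,g(X,JY)$. This product is linear in the first argument.

\subsection{Cocalibrated $\G_2$-structures}
Let $(M^7,g,\omega^3)$ be cocalibrated with characteristic connection
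$\nabla^c$, and let $F=A\cdot\ast\omega^3$ with a constant $A\neq0$. Both
$\omega^3$ and $\ast\omega^3$ act by $-7$ on a line bundle $\Sigma_0$ and by $1$
on its complement $\Sigma_1$. A local unit section $\psi$ of $\Sigma_0$ is
parallel, and $Y\mapsto Y\cdot\psi$ is an isometry of $TM$ onto $\Sigma_1$ (see
\cite{FKMS97}). The torsion lies in $\Lambda^3_1\oplus\Lambda^3_{27}$, and it is
a non-zero multiple of $\omega^3$ exactly for nearly parallel structures
\cite[\S4]{FI02}. We put $\K:=\R$, $k:=7$ and $\ip XY:=g(X,Y)$.

\subsection{A common description}
Let $\Pi_0,\Pi_1$ be the projections onto the parallel subbundles
$\Sigma_0,\Sigma_1$. Since $F=A\,(\Pi_1-k\,\Pi_0)$ and vectors map $\Sigma_0$
into $\Sigma_1$, formula \eqref{eq:S0} becomes
\begin{equation}\label{eq:S1}
S_X=r\,(XT^c+T^cX)+A\,(1-k\,\Pi_0)\,X\,\Pi_1 .
\end{equation}
Write $(z,Y):=z\psi+Y\cdot\psi$ for $z\in\K$, $Y\in TM$. From now on
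orthogonality refers to $\ip\cdot\cdot$. Clifford multiplication reads
\begin{equation}\label{eq:cl}
X\cdot(z,Y)=\big(-\ip XY,\ \bar zX+X\x Y\big).
\end{equation}
In dimension $7$, $\x$ is the vector product of $\omega^3$. In dimension $6$ it
is the vector product of $\C^3$, which is antilinear in both arguments and
satisfies $(X\x X')\x Y=\ip XYX'-\ip{X'}YX$. In both cases $\ip Y{X\x X'}$ is
alternating, and $(X\x Y)\x Y=-|Y|^2X$ for $X\perp Y$.

The endomorphism $T^c$ is symmetric and $\K$-antilinear, so
\begin{equation}\label{eq:T}
T^c\cdot(z,Y)=\big(\mu\bar z+\ip\theta Y,\ \bar z\theta+\tau Y\big)
\end{equation}
with a scalar $\mu$, a vector $\theta$ and a $\K$-antilinear map $\tau$ such
that $\ip{\tau X}Y=\ip{\tau Y}X$. In particular, $\tau$ is diagonalizable over
$\R$, and it preserves a $\K$-subspace together with its orthogonal complement.
The vector $\theta$ is characterized by $\Pi_1T^c\cdot\varphi=\theta\cdot\varphi$
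for all $\varphi\in\Sigma_0$, so it is parallel. In dimension $6$ it represents
the Lee form. In dimension $7$, Schur's lemma and the vanishing of the trace give
\begin{equation}\label{eq:trace}
\theta=0,\qquad \mu+\operatorname{tr}\tau=0\qquad(n=7).
\end{equation}

Suppose that $\theta=0$. Inserting \eqref{eq:cl} and \eqref{eq:T} into
\eqref{eq:S1}, we find
\begin{equation}\label{eq:S}
\begin{split}
S_X(z,Y)=\big(&\ip X{(k-1)AY-r\tau Y}-r\mu\ip YX,\\
&\ rz(\bar\mu X+\tau X)+(A+r\tau)(X\x Y)+r\,X\x\tau Y\big).
\end{split}
\end{equation}
Applying the identity $T^c(X,X')=\frac12[X\hk T^c,X']$ to $\psi$ gives likewise
\begin{equation}\label{eq:tor}
T^c(X,X')=-\tfrac14\big((\mu+\tau)(X\x X')+\tau X\x X'+X\x\tau X'\big).
\end{equation}

In dimension $6$ the spinor $\psi$ is fixed only up to a factor $u$ of modulus
one, which changes $(z,Y)$ into $(\bar uz,uY)$. The vector field $zY$ and the
relations $z=0$ and $\tau Y=\lambda Y$ are not affected by this. Whenever we
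differentiate at a point, we choose $\psi$ with $\nabla^c\psi=0$ at that point.
There $\x$, $\mu$ and $\tau$ have vanishing covariant derivative, and
$\nabla^0\Psi=0$ reads
\[
\big(dz(X),\nabla^c_XY\big)=-S_X(z,Y).
\]

\section{Techniques}\label{sec:tech}\noindent
Our first lemma reduces both theorems to the vanishing of $Y$.

\begin{lem}\label{lem:0}
A non-trivial section $\Psi$ of $\Sigma_0$ satisfies $\nabla^0\Psi=0$ if and
only if $\nabla^c\Psi=0$ and $T=T^c$.
\end{lem}
\begin{proof}
By \eqref{eq:S1} we have $S_X\Psi=r(XT^c+T^cX)\Psi$, so it is enough to show that
$\nabla^0\Psi=0$ and $r\neq0$ imply $T^c=0$. The $\Sigma_1$-component of the
equation is
\[
rz\,(\bar\mu X+\tau X+X\x\theta)=0 .
\]
In dimension $7$ we get $\tau=-\mu$, and $\mu=0$ by \eqref{eq:trace}. In
dimension $6$ the complex linear part gives $\mu=0$. The symmetric and
skew-symmetric parts of the rest give $\tau=0$ and $\theta=0$.
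\end{proof}

In the next two lemmas $\Psi=(z,Y)$ is a solution, and we work on an open set
where $Y\neq0$.

\begin{lem}\label{lem:1}
The $1$-form $zY$ is closed. If $\theta=0$ and $r\neq0$, then $\tau Y=\lambda Y$
for a $\K$-valued function $\lambda$.
\end{lem}
\begin{proof}
The torsion term in \eqref{eq:S1} is skew-symmetric. Therefore
\[
X|\Psi|^2=-2\,g(S_X\Psi,\Psi)=-2(k-1)A\,g(X,zY),
\]
and $Z:=zY$ is closed. Let $W$ be the component of $\tau Y$ orthogonal to $Y$,
so that $\ip{\tau Y}W=\ip{\tau W}Y=|W|^2$. We compute $dZ(Y,W)$ from
\eqref{eq:d}, \eqref{eq:S} and \eqref{eq:tor}. No term containing a vector
product contributes. Indeed, $Y\x\tau Y$ and $W\x\tau Y$ are multiples of
$Y\x W$, which is orthogonal to $Y$ and $W$. Moreover $Y\x\tau W\perp Y$ and
$\ip{\tau(Y\x W)}Y=\ip{\tau Y}{Y\x W}=0$. Since $dz(W)=r|W|^2$, we are left with
\[
g(\nabla^c_YZ,W)=-r\Re(z^2)\,|W|^2,\qquad
g(\nabla^c_WZ,Y)=r\,|W|^2|Y|^2-r\Re(z^2)\,|W|^2
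\]
and $T^c(Y,W,Z)=0$. Hence $0=dZ(Y,W)=-r\,|W|^2|Y|^2$.
\end{proof}

\begin{lem}\label{lem:2}
If $\theta=0$ and $r\neq0$, then every $X\perp Y$ satisfies
\[
\mathrm{(a)}\quad A(\tau-\lambda)X+r(\tau^2-|\lambda|^2)X=0,\qquad\quad
\mathrm{(b)}\quad(\tau-\lambda)(z\bar\mu X+z\tau X)=0 .
\]
\end{lem}
\begin{proof}
Differentiating $\tau Y\x Y=0$ gives $\big((\tau-\lambda)\nabla^c_XY\big)\x Y=0$,
that is $(\tau-\lambda)\nabla^c_XY\in\K Y$. For $X\perp Y$ the vector
\[
-\nabla^c_XY=r\,(z\bar\mu X+z\tau X)+(A+r\tau+r\bar\lambda)(X\x Y)
\]
lies in the $\tau$-invariant space $Y^\perp$, so it is annihilated by
$\tau-\lambda$. Let $X$ be an eigenvector of $\tau$. Then the two summands lie in
the $\tau$-invariant spaces $\K X$ and $X^\perp$ respectively, so each of them is
annihilated. These vectors $X$ span $Y^\perp$ over $\R$, and so do the vectors
$X\x Y$. It remains to note that
$(\tau-\lambda)(\tau+\bar\lambda)=\tau^2-|\lambda|^2$.
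\end{proof}

\section{Almost Hermitian structures}\label{sec:six}\noindent
Following \cite{Puh08}, a structure is \emph{of class} $\mathcal C[\G]$ if its
characteristic torsion is parallel and
$\mathrm{Hol}(\nabla^c)\subset\G\subset\mathrm{Iso}(T^c)$.

\begin{thm}[{\cite[Thm.~6.1]{Puh08}}]\label{thm:six}
Let $(M^6,g,J)$ be an almost Hermitian spin manifold of class $\mathcal C[\G]$,
where $\G\subset\U(3)$ is connected and non-abelian. Put
$F=A\cdot\ast\Omega\neq0$ and $T=B\cdot T^c$. A non-trivial spinor field $\Psi$
solves $\nabla^0\Psi=0$ if and only if
\begin{enumerate}
\item $\nabla^c\Psi=0$ and $\ast\Omega\cdot\Psi=-3\,\Psi$, and
\item $T=T^c$.
\end{enumerate}
\end{thm}\noindent
By Lemma~\ref{lem:0} we have to show that every solution $\Psi=(z,Y)$ has $Y=0$.

\subsection{Structures with $\theta\neq0$}\label{ssec:lee}
Put $V:=\C\theta$ and $H:=V^\perp$. The spinor bundle splits into the parallel
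subbundles $\Sigma':=H\cdot\psi$ and $\Sigma'':=\Sigma_0\oplus V\cdot\psi$.
Vectors in $V$ preserve both, and vectors in $H$ map $\Sigma''$ into $\Sigma'$.

The group $\G$ fixes $\theta$ and is non-abelian, so it contains
$\SU(H)\cong\SU(2)$. This group fixes no non-zero vector of $H$ and no non-zero
symmetric complex bilinear form on $H$. Consequently $\tau H=0$ and
$T^c(\theta,J\theta)=0$. In particular $T^c$ annihilates $\Sigma'$. For $X\in V$
it follows that $S_X$ preserves the splitting and equals $AX$ on $\Sigma'$.

Since $\theta$ is parallel, \eqref{eq:pair} gives $\Rc(\theta,J\theta)=0$, and
\eqref{eq:Q} becomes $[S_\theta,S_{J\theta}]\Psi=0$. On $\Sigma'$ this commutator
is the invertible map $2A^2\,\theta\cdot J\theta$. Hence $\Psi$ lies in
$\Sigma''$, and so does $S_X\Psi=-\nabla^c_X\Psi$. For $X\in H$, however,
$S_X\Psi=X\cdot(rT^c+A\,\Pi_1)\Psi$ lies in $\Sigma'$. We conclude that
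\begin{equation}\label{eq:P}
r\,T^c\cdot\Psi+A\,\Pi_1\Psi=0 .
\end{equation}
If $r=0$, this says $Y=0$. Otherwise $\Psi$ lies in the kernel $L$ of
$\Pi_0T^c:\Sigma''\to\Sigma_0$. As $\theta\neq0$, this kernel is a parallel
complex line bundle, so it contains $S_X\Psi$ too. For $X\in V$ we obtain from
\eqref{eq:S1} and \eqref{eq:P}
\[
S_X\Psi=r\,T^c\cdot\big(-\ip XY,\ \bar zX\big)+\big(3A\ip XY,\ 0\big).
\]
The first summand is antilinear in $X$ and the second is linear, so both lie in
$L$. At a point with $Y\neq0$ this would give $L=\Sigma_0$, in contradiction to
$\Psi\in L$. Thus $Y=0$.

\subsection{Structures with $\theta=0$}
Assume that $Y\neq0$ on a connected open set.

\subsubsection*{Step 1: $r\tau=0$}
Let $r\neq0$. The antilinear part of Lemma~\ref{lem:2}(a) says that $\tau=0$ on
$Y^\perp$, and the linear part then says $A\lambda+r|\lambda|^2=0$. So either
$\tau=0$, or $\lambda$ is the constant $-A/r$. In the latter case
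Lemma~\ref{lem:2}(b) gives $z\mu=0$. The $\lambda$-eigenspace of $\tau$ is the
real line $\R Y$, and differentiating $\tau Y=\lambda Y$ shows that it contains
$\nabla^c_XY$. But $\nabla^c_XY=-rz\,\tau X$ for all $X\in\C Y$. Hence $z$
vanishes identically, and \eqref{eq:S} yields $3A\ip XY=r\mu\ip YX$ for all $X$.
This is impossible, one side being linear and non-zero and the other antilinear.

\subsubsection*{Step 2: the curvature}
We now have
\[
S_X(z,Y)=\big(2A\ip XY-r\mu\ip YX,\ rz\bar\mu X+A\,X\x Y\big).
\]
Put $C:=X\x X'$ and $D:=\ip YC$, and write $\equiv$ for equality modulo terms
invariant under $(X,X')\mapsto(JX,JX')$. Then
$T^c(X,X')\equiv-\frac14(\mu C+\tau C)$ by \eqref{eq:tor}, and
\begin{align*}
[S_X,S_{X'}]\Psi&\equiv\big(4A^2D-2rA\mu\bar D,\ \
 2rA\bar z\mu\,C-2rA\bar\mu\,C\x Y\big),\\
-4\,S_{T^c(X,X')}\Psi&\equiv\big(2A\ip{\tau Y}C+2A\mu\bar D-r|\mu|^2D,\ \
 rz|\mu|^2C+A\bar\mu\,C\x Y+A\,\tau C\x Y\big).
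\end{align*}
Here $D$, $\ip{\tau Y}C$ and $C\x Y$ are complex bilinear in $(X,X')$, whereas
$\bar D$, $C$ and $\tau C\x Y$ are antilinear in both arguments. By
\eqref{eq:pair} we have $\Rc(JX,JX')=\Rc(X,X')$, so the terms of either kind in
\eqref{eq:Q} add up to zero. The two kinds of terms in the scalar component and
the bilinear terms in the vector component give
\[
2A\,\tau Y=(16A^2+r|\mu|^2)\,Y,\qquad(4r+1)\,\mu=0,\qquad(8r+1)\,\bar\mu=0 .
\]
Thus $\mu=0$ and $\tau Y=8AY$. We differentiate the last relation. Since now
$\nabla^c_XY=-A\,X\x Y$, we get $\tau=8A$ on the complex space $Y^\perp$. An
antilinear map cannot be a non-zero scalar, and Theorem~\ref{thm:six} is
proved.\qed

\section{Cocalibrated $\G_2$-structures}\label{sec:seven}\noindent
The structures of class $\mathcal C[\mathfrak g]$ in \cite{Puh08} are
cocalibrated, are not nearly parallel, and have parallel torsion with holonomy
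algebra $\mathfrak g\subset\mathfrak g_2$. Hence the next theorem contains
\cite[Thm.~7.1]{Puh08}, where $\mathfrak g$ is required to be proper and
non-abelian.

\begin{thm}\label{thm:seven}
Let $(M^7,g,\omega^3)$ be a cocalibrated $\G_2$-manifold with parallel
characteristic torsion which is not nearly parallel. Put
$F=A\cdot\ast\omega^3\neq0$ and $T=B\cdot T^c$ with $B\neq-7$. A non-trivial
spinor field $\Psi$ solves $\nabla^0\Psi=0$ if and only if
\begin{enumerate}
\item $\nabla^c\Psi=0$ and $\ast\omega^3\cdot\Psi=-7\,\Psi$, and
\item $T=T^c$.
\end{enumerate}
\end{thm}\noindent
By Lemma~\ref{lem:0} it suffices to rule out a solution $\Psi=(z,Y)$ with
$Y\neq0$ on a connected open set. Note that \eqref{eq:ric0} now reads
\begin{equation}\label{eq:ric}
\Ric^c=\tfrac14\,(\mu^2-\tau^2).
\end{equation}

\subsection{The case $T=T^c$}
Here \eqref{eq:S} gives $dz=-6AY$ and $\nabla^c_XY=-A\,X\x Y$. By \eqref{eq:d},
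\[
0=dY=Y\hk(T^c+2A\,\omega^3).
\]
Differentiating, we see that $T^c+2A\,\omega^3$ is also annihilated by every
$X\x Y$. So $T^c=-2A\,\omega^3$ and the structure is nearly parallel, contrary to
the assumption.

\subsection{The case $T\neq T^c$}
Now $r\neq0$ and $T^c$ is not a multiple of $\omega^3$, so $\tau$ is not a scalar
by \eqref{eq:trace}. Lemma~\ref{lem:2}(a) reads
$(\tau-\lambda)(A+r\tau+r\lambda)=0$. Thus the parallel endomorphism $\tau$ has
exactly two eigenvalues $\lambda\neq\lambda'$. Let $V\ni Y$ be the eigenbundle of
$\lambda$, let $m\in\{1,\dots,6\}$ be its rank, and denote the projection onto it
by a subscript $V$. Lemma~\ref{lem:2} and \eqref{eq:trace} give
\begin{equation}\label{eq:rel}
A=-r(\lambda+\lambda'),\qquad z\,(\mu+\lambda')=0,\qquad
\mu+m\lambda+(7-m)\lambda'=0 .
\end{equation}
With $\nu:=r(\lambda-\lambda')\neq0$, formula \eqref{eq:S} reads as follows for
all $z'\in\R$ and $Y'\in V$:
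\begin{equation}\label{eq:SV}
S_X(z',Y')=\big((6A-r(\mu+\lambda))\,g(X,Y'),\ \
rz'(\mu+\tau)X+\nu\,(X\x Y')_V\big).
\end{equation}
After shrinking the open set, $z$ vanishes either nowhere or everywhere.

\subsubsection*{Case (1): $z\neq0$}
Then $\lambda'=-\mu$ and $r(\mu-\lambda)=A\neq0$. Since $zY$ is closed and $dz$
is a multiple of $Y$, we have $dY=0$. Take $X,X'$ in $V\cup V^\perp$, with $j$ of
them in $V$. Formulae \eqref{eq:d}, \eqref{eq:tor} and \eqref{eq:SV} give
\[
0=dY(X,X')=c_j\,\omega^3(X,X',Y),\qquad
c_j:=\tfrac14(\mu-\lambda)+j\big(\nu-\tfrac14(\mu+\lambda)\big).
\]
As $c_0\neq0$, the product with $Y$ maps $V^\perp$ injectively into
$V\cap Y^\perp$. This forces $c_1=0$. Then $c_2=-c_0\neq0$, so the product with
$Y$ also maps $V\cap Y^\perp$ injectively into $V^\perp$. Therefore $m=4$, and
\eqref{eq:rel} together with $c_1=0$ yields
\[
\mu=2\lambda,\qquad\lambda=2\nu,\qquad r(\mu+\lambda)=\nu=3A .
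\]
So \eqref{eq:SV} becomes $S_X(z',Y')=\nu\big(g(X,Y'),\,(z'X+X\x Y')_V\big)$. For
$X\in V\cap Y^\perp$ we have $X\x Y\in V^\perp$ and $T^c(X,Y)=-\nu\,X\x Y$. Hence
\[
S_XS_Y\Psi=S_{T^c(X,Y)}\Psi=\big(0,\ \nu^2|Y|^2X\big),\qquad S_YS_X\Psi=0,
\]
and $\Rc(X,Y)Y=-2\nu^2|Y|^2X$ by \eqref{eq:Q}. The curvature preserves $V$, so
$\Ric^c(Y,Y)=-6\nu^2|Y|^2$. But \eqref{eq:ric} gives
$\Ric^c(Y,Y)=3\nu^2|Y|^2$, a contradiction.

\subsubsection*{Case (2): $z=0$}
Then $r(\mu+\lambda)=6A$ by \eqref{eq:SV}. With $t:=(\lambda'-\lambda)/6\neq0$,
the linear relations \eqref{eq:rel} give
\[
\lambda=(1-m)\,t,\quad\lambda'=(7-m)\,t,\quad\mu=(13m-49)\,t,\quad
A=(2m-8)\,rt,\quad\nu=-6rt .
\]
In particular $m\neq4$, so $|\mu|\geq10|t|$, whereas
$|\lambda|,|\lambda'|\leq6|t|$. By \eqref{eq:ric} the tensor $\Ric^c$ is positive
definite. Hence there is no non-zero parallel vector field, not even locally.

A parallel subbundle of rank $1$ or $2$ with orthonormal frame $e_1$ or
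$e_1,e_2$ would provide one, namely $e_1$ or $e_1\x e_2$. Thus $m=3$. For an
orthonormal frame of $V$ the vector $e_1\x(e_2\x e_3)$ is parallel, being the
vector component of $e_{123}\cdot\psi$. So it vanishes, which means that $V$ is
closed under the vector product. Therefore $S_X(0,Y')=(0,\nu\,X_V\x Y')$ for
$Y'\in V$, and \eqref{eq:Q} becomes
\[
-\Rc(X,X')Y=\nu\,\big(\nu\,X_V\x X'_V+T^c(X,X')_V\big)\x Y .
\]

Choose a unit vector $\xi\in V$ orthogonal to $Y$. The $2$-form
$\xi\hk\omega^3$ is orthogonal to $\mathfrak g_2$, so
$\Rc(\xi\hk\omega^3)=0$ by \eqref{eq:pair}. This form is a sum of three terms
$e\wedge e'$ with $e\x e'=\xi$, one pair lying in $V$ and two in $V^\perp$. Since
$(\mu,\lambda,\lambda')=(-10t,-2t,4t)$, formula \eqref{eq:tor} gives
$T^c(e,e')=4t\,\xi$ for the first pair and $T^c(e,e')=t\,\xi$ for the other two.
Summing up, we obtain
\[
0=\nu\,(\nu+6t)\,\xi\x Y=6\nu t\,(1-r)\,\xi\x Y .
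\]
Hence $r=1$, that is $B=-7$. This proves Theorem~\ref{thm:seven}.\qed

\begin{rmk}
The assumption $B\neq-7$ entered only in the last line. For $B=-7$ the proof
shows that a solution outside $\Sigma_0$ requires a parallel associative
subbundle $V$. In an adapted frame with $V$ spanned by $e_5,e_6,e_7$, the above
eigenvalues mean $T^c=t\,\omega^3+3t\,e_{567}$, and $A=-2t$. These are the
exceptional parameters found in \cite[\S7.4]{Puh08}.
\end{rmk}

\section{Conclusions}\noindent
Apart from linear algebra and the basic properties of the characteristic
connection, the proofs rest on \eqref{eq:pair} and \eqref{eq:ric0} alone. They
are local, so completeness plays no role. The group $\G$ was used only in
\S\ref{ssec:lee}. Consequently, Theorem~\ref{thm:six} also holds for all almost
Hermitian spin $6$-manifolds with parallel characteristic torsion and $\theta=0$,
whatever their holonomy. Theorem~\ref{thm:seven} includes the case of abelian
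holonomy. That case lies outside the list of \cite{Fri07}, which has since been
completed by Moroianu and Semmelmann \cite{MS25}.

\end{document}
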